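# A short proof of strong toroidalization for dominant morphisms of 3-folds

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $f:X\to Y$ be a dominant morphism of nonsingular varieties over an algebraically closed field $\mathbf k$ of characteristic zero. Let $D_Y$ and $D_X=f^{-1}(D_Y)$ be simple normal crossing (SNC) divisors. One calls $f$ *toroidal* if at each point it is formally isomorphic to a toric morphism, the two divisors corresponding to the complements of the tori [AK]. Problem 6.2.1 of [AKMW] asks for a commutative diagram

$$
\begin{array}{ccc}
X_1&\xrightarrow{\ f_1\ }&Y_1\\
{\scriptstyle\Phi}\downarrow&&\downarrow{\scriptstyle\Psi}\\
X&\xrightarrow{\ f\ }&Y
\end{array}\tag{1}
$$

in which $f_1$ is toroidal and $\Phi,\Psi$ are products of blow ups of nonsingular centers. The strong form of the problem assumes that $f$ is smooth outside $D_X$. It admits only centers which lie in the preimages of $D_X$ and $D_Y$ and make SNCs with them. As in [C3], these are called *possible centers*.

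When $Y$ is a curve, the problem is embedded resolution [H]. Cutkosky solved it for morphisms from 3-folds to surfaces [C1], and new proofs of that case appear in [C5] and [J1]. He went on to birational morphisms of 3-folds [C2], and then to all dominant morphisms of 3-folds [C3], [C4]. The argument of [C3] starts from a preparation theorem of [C2], which depends on [C1]. It then lowers an invariant $\tau$, passing through several classes of well prepared morphisms equipped with relations. We know of no later proof. The theorem is an ingredient in strong factorization for 3-folds [TZ]. In higher dimensions there are weak and local results, for example [AK], [BB] and [J2].

We give a short proof of Cutkosky's theorem which uses none of these toroidalization or preparation results.

**Theorem 1.1.** *Let $f:X\to Y$ be a dominant morphism of nonsingular 3-folds over $\mathbf k$. Suppose that $D_Y$ and $D_X=f^{-1}(D_Y)$ are SNC divisors and that $f$ is smooth outside $D_X$. Then there is a diagram (1) in which $\Phi$ and $\Psi$ are products of blow ups of possible centers and $f_1$ is toroidal for $\Phi^{-1}(D_X)$ and $\Psi^{-1}(D_Y)$.*

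The projective case is Theorem 1.1 of [C3]. Since we need no properness, the version for singular varieties follows at once.

**Theorem 1.2.** *Let $f:X\to Y$ be a dominant morphism of 3-folds over $\mathbf k$. Let $D_Y$ be a reduced subscheme of pure codimension one containing the singular locus of $Y$, and suppose that $f$ is smooth outside $D_X=f^{-1}(D_Y)$. Then there is a diagram (1) in which $\Phi$ and $\Psi$ are products of blow ups of nonsingular centers above $D_X$ and $D_Y$, the 3-folds $X_1,Y_1$ are nonsingular, the preimages of $D_X,D_Y$ are SNC divisors, and $f_1$ is toroidal for them.*

All centers are points and curves, except during the initial resolution of the singularities of $X$ and $Y$. Theorem 1.2 of [C3] must be read with the same exception, since a 3-fold singular along a surface cannot be resolved by blowing up points and curves.

The idea is to replace the induction on $\tau$ by the principalization of a single ideal $\mathcal K$ on $Y$, whose blow up flattens $f$. Each blow up of $Y$ is lifted to $X$ so that the logarithmic forms on the new source are generated by those of the old source and the new target. Once $\mathcal K$ is invertible, this forces the morphism to be toroidal. To make the lifts exist, we principalize $\mathcal K$ by a procedure with special centers (Theorem 4.2). The same procedure, applied to a Jacobian ideal on $X$, gives the necessary preparation of $f$.

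Several tools come from earlier work. Logarithmic Fitting ideals are used in [BBGM], [BB] and [J1]. The invariant $\nu$ is the logarithmic order of [ATW] after removal of the monomial part, and for Jacobian ideals it is essentially the invariant of [C5] and [BBGM]. Those two papers also use Tschirnhaus forms with monomial coefficients, and they are the closest precedents for Section 4. The point blow ups of Section 5 resemble the last stage of [C1].

The results we quote are principalization of monomial ideals [Go], the negativity lemma [KM], flattening [RG] and Abhyankar's lemma [SGA]. Hironaka's theorem is used only for Theorem 1.2.

## 2. Notation

Until the proof of Theorem 1.2, every 3-fold $X$ is nonsingular and carries a SNC divisor $D_X$, its *boundary*. The boundary of a blow up is the reduced preimage of $D_X$. Points are closed unless stated otherwise. Functions and forms keep their names when pulled back.

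An *$i$-point* lies on exactly $i$ components of $D_X$. A *2-curve* is a component of the intersection of two components of $D_X$. A *stratum* is a 2-curve or a 3-point, and its blow up is called *toroidal*. We write $Z_p$ for the germ of the intersection of the components of $D_X$ through $p$.

We write $\Omega_X$ for the sheaf of **logarithmic** 1-forms and $T_X$ for its dual. A *vector field* is a section of $T_X$.

A *monomial* is a local regular function with no zeros outside $D_X$. We also use Laurent monomials and rational powers of monomials. We write $g\sim g'$ if $g$ is a unit times $g'$. Two monomials are *comparable* if one divides the other. If $m$ is a monomial and $\xi$ a vector field, then $\xi m/m$ is regular.

A function $w$ is *free* at $p$ if $w(p)=0$ and $dw$ is nonzero in the fiber of $\Omega_X$ at $p$. Equivalently, $w|_{Z_p}$ has order one. A *transversal surface* is a locally closed surface $G$ defined at each of its points by a free function. Its boundary is $G\cap D_X$.

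For a monomial $u$ vanishing at $p$, let $T_u$ be the sheaf of vector fields killing $u$. Near $p$ it is a rank two subbundle of $T_X$, closed under brackets, and

$$T_u\ \text{ maps onto the tangent space of } Z_p \text{ at } p.\tag{2}$$

Indeed, if $a$ is a boundary parameter dividing $u$, then $a\partial_a$ vanishes on $Z_p$, and any vector field can be moved into $T_u$ by adding a multiple of $a\partial_a$.

The next three facts are read off from the standard charts of a blow up. They also hold with formal parameters.

**(B1)** Under a toroidal blow up, $\Omega_X$ and $T_X$ pull back to $\Omega_{X'}$ and $T_{X'}$. Free functions remain free.

**(B2)** Blow up a 1-point with parameters $a,s,w$, where $a=0$ is the boundary. Let $e$ be a local equation of the exceptional divisor. Then $d\log a,\ ds/e,\ dw/e$ is a basis of $\Omega_{X'}$, with dual basis $a\partial_a,\ e\partial_s,\ e\partial_w$.

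**(B3)** Let $G=\{w=0\}$ be transversal. Blow up successively curves in which the strict transform of $G$ meets the boundary. The final strict transform $G'$ is isomorphic to $G$. Let $n$ be the monomial whose order along each boundary curve of $G$ is the number of times that curve was blown up. Then $(w,n)\mathcal O_{X'}$ has a local generator $e$. On $G'$ we may take $e=n$, and $w/n$ is a free equation of $G'$. Off $G'$ we may take $e=w$, and this is a monomial. In the bases of $\Omega_X$ and $T_X$ given by parameters $s_1,s_2,w$ adapted to the boundary, replacing $dw$ by $dw/e$ and $\partial_w$ by $e\partial_w$ gives bases on $X'$.

**Lemma 2.1** ([Go]). *Given finitely many Laurent monomials on open subsets of $X$, there is a sequence of toroidal blow ups after which any two are comparable at each point where both are defined.*

This is principalization of $\mathcal O(-A)+\mathcal O(-B)$ for effective divisors $A,B$ supported on $D_X$.

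## 3. Toroidal morphisms and prepared morphisms

From now on, a *morphism* $f:X\to Y$ satisfies the hypotheses of Theorem 1.1, and a *diagram* is a diagram (1) whose vertical arrows are products of blow ups of possible centers.

Let $\Omega_f$ be the cokernel of the logarithmic Jacobian $f^*\Omega_Y\to\Omega_X$. The determinant of this map is a monomial, because $f$ is étale outside $D_X$. Let $\mathcal J_f$ be its ideal of $2\times2$ minors. If $f(p)$ is a 1-point with parameters $u,y_1,y_2$, where $u=0$ is the boundary, then $d\log u$ is part of a basis of $\Omega_X$ at $p$. Hence near $p$

$$\mathcal J_f=(\xi y_1,\ \xi y_2\ :\ \xi\in T_u).\tag{3}$$

**Lemma 3.1.** *If $\Omega_f=0$, then $f$ is toroidal.*

*Proof.* Let $a_1,\dots,a_s$ be the boundary parameters at $p$. At $f(p)$ take boundary parameters $u_1,\dots,u_r$ and remaining parameters $v_j$. Write $u_i=\epsilon_ia^{A_i}$ with units $\epsilon_i$. Taking residues shows that the exponent vectors $A_i$ have rank $s$. Assume that the first $s$ are independent. After multiplying the $a_j$ by formal units, we have $\epsilon_i=1$ for $i\le s$.

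The forms $d\log a_j$, $d\epsilon_i$ $(i>s)$ and $dv_j$ are then a basis of $\Omega_X$ at $p$. So the $a_j$, the $\epsilon_i-\epsilon_i(p)$ with $i>s$, and the $v_j$ are formal parameters. They exhibit $f$ as a toric morphism. ∎

**Definition 3.2.** A morphism $f$ is *prepared* if $\mathcal J_f=\mathcal O_X$, that is, if $\Omega_f$ is locally cyclic. A diagram (1) is *clean* if the pullbacks of $\Omega_X$ and $\Omega_{Y_1}$ together generate $\Omega_{X_1}$.

The morphisms called prepared in [C3] are prepared in this sense. A composite of clean diagrams is clean. In a clean diagram $\Omega_{f_1}$ is a quotient of $\Phi^*\Omega_f$, so $f_1$ is prepared if $f$ is.

**Definition 3.3.** An ideal sheaf on $X$ is *simple* if at each of its zeros $p$ it has one of the following forms:

1. $(x,n)$, with $x$ free and $n$ a monomial;
2. $(x,a^iy,a^j)$, with $0\le i<j$, where $p$ is a 1-point with parameters $a,x,y$ and boundary $a=0$.

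**Lemma 3.4.** *Let $\Psi:Y_1\to Y$ be the blow up of a possible center with ideal $\mathcal I$. Suppose that, after toroidal blow ups of $X$, we have $\mathcal I\mathcal O_X=m\mathcal I_0$ with $m$ locally a monomial and $\mathcal I_0$ simple. Then $\Psi$ is part of a clean diagram, in which all further blow ups of $X$ take place over the zeros of $\mathcal I_0$.*

*Proof.* The toroidal blow ups are clean by (B1). A curve in the zero set of $\mathcal I_0$ is locally a boundary curve of the transversal surface $x=0$, so it is a possible center. Blow it up and divide $\mathcal I_0$ by the exceptional divisor. The result is simple, and the exponents along that curve have dropped by one.

After finitely many steps only isolated zeros $(x,y,a^j)$ remain. Blowing one up and dividing replaces $j$ by $j-1$. Thus we reach $X_1$ on which $\mathcal I$ is invertible, and we obtain $f_1$.

Let $N\subset\Omega_{X_1}$ be generated by $\Omega_X$ and $\Omega_{Y_1}$. We show inductively that $N$ contains the forms of each intermediate model. Suppose this holds for $X'$, and write $\mathcal I\mathcal O_{X'}=m'\mathcal I'_0$. By (B2) and (B3), the next blow up adds only forms $d\phi/e$, where $\phi\in\mathcal I_0'$ and $e$ is the exceptional equation. Write $\phi=\sum h_i\psi_i/m'$ with $\psi_i\in\mathcal I$ and $h_i\in\mathcal O_{X'}$. Then

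$$\frac{d\phi}{e}=\sum h_i\frac{d\psi_i}{m'e}+\sum\frac{\psi_i}{m'e}\,(dh_i-h_i\,d\log m').$$

The second sum lies in $N$ by induction. If $e_Y$ is the exceptional equation on $Y_1$, then $d\psi_i/e_Y\in\Omega_{Y_1}$, and $m'e$ divides $e_Y$ on $X_1$. So the first sum lies in $N$ too. ∎

In particular, by Lemma 2.1, a toroidal blow up of $Y$ is part of a clean diagram in which all blow ups are toroidal. In such a diagram $\mathcal J_f$ pulls back to $\mathcal J_{f_1}$.

## 4. The $\nu$ invariant

Let $\mathcal I$ be a nonzero ideal sheaf on $X$. Write locally $\mathcal I=m\mathcal I_0$, where the *monomial part* $m$ is the largest monomial dividing $\mathcal I$. Define $\nu_p(\mathcal I)$ to be the order at $p$ of $\mathcal I_0\mathcal O_{Z_p}$. We call $\mathcal I$ *split* if $\nu_p(\mathcal I)$ is finite for all $p$, that is, if $\mathcal I_0$ vanishes on no stratum. The same definitions apply on a transversal surface.

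Vector fields preserve $(m)$ and span the tangent space of $Z_p$. Therefore $\nu_p(\mathcal I)$ is the least $r$ such that

$$\xi_1\cdots\xi_r\,\phi\sim m\quad\text{at }p\tag{4}$$

for some $\phi\in\mathcal I$ and some vector fields $\xi_i$. We may take $\phi$ from a given set of generators. By (2), we may take the $\xi_i$ in $T_u$, for any monomial $u$ vanishing at $p$.

It follows that $\nu_p$ is upper semicontinuous. Multiplying $\mathcal I$ by a monomial does not change it. If $\mathcal I$ is split, toroidal blow ups pull back $m$ and $\mathcal I_0$ and preserve $\nu_p$, by (B1).

**Lemma 4.1** (cf. [K], [ATW]). *A nonzero ideal on an open subset of $X$, or on a transversal surface, becomes split after toroidal blow ups of $X$.*

*Proof.* Let $\mathcal M$ be the smallest ideal containing $\mathcal I$ and stable under vector fields. In formal parameters it is stable under all Euler fields, so it is generated by power products of the parameters. It is also stable under differentiation by the free parameters, so it is generated by monomials. Its formation commutes with toroidal blow ups, and Lemma 2.1 makes it invertible. Then $\mathcal M=(m)$, and (4) holds for some $r$. ∎

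**Theorem 4.2.**

**(A)** *Let $\mathcal I$ be an ideal sheaf whose zeros lie in $D_X$. It can be made invertible by a sequence of blow ups of possible centers, each of which is a stratum, a 1-point, or a curve $C$ with the following property:*

> $(*)$ *near each of its points, $C$ is a boundary curve of a transversal surface on which the pullback of $\mathcal I$ is invertible.*

**(B)** *Let $f:X\to Y$ be a morphism which maps the zeros of $\mathcal J_f$ to a finite set of 1-points. Then there is a product $\pi:X'\to X$ of blow ups of possible centers such that $\mathcal J_{f\circ\pi}$ is invertible.*

*Proof.* We prove both parts together. In case (B) put $\mathcal I=\mathcal J_f$, and use the notation of (3). On a blow up $\pi:X'\to X$, the *new ideal* is $\mathcal I\mathcal O_{X'}$ in case (A) and $\mathcal J_{f\circ\pi}$ in case (B). These rules agree for toroidal blow ups. All other centers will lie over the zeros of $\mathcal I$, so the hypothesis of (B) persists.

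By Lemma 4.1 we may assume that $\mathcal I$ is split. Let $\nu$ be the maximum of $\nu_p(\mathcal I)$, and let $W$ be the closed set where it is attained. If $\nu=0$ we are done. Otherwise $W\subset D_X$, and it suffices to reach a split ideal with smaller maximum.

**Step 1. Charts.** Let $p\in W$. In case (A), choose generators $\phi_k$ of $\mathcal I$ at $p$. After renumbering, $\xi_1\cdots\xi_\nu\phi_1/m$ is a unit for some vector fields $\xi_i$. In case (B), after renumbering, $\xi_0\cdots\xi_\nu y_1/m$ is a unit for some $\xi_i\in T_u$.

All shorter expressions of this kind vanish at $p$. So the value at $p$ is a symmetric multilinear function of the $\xi_i(p)$. By polarization we may take all the $\xi_i$ equal to one field $\partial$. In case (B) put $\phi_k=\partial y_k$.

In both cases $h=\partial^{\nu-1}\phi_1/m$ vanishes at $p$, and $\partial h$ is a unit. Let $G$ be a small irreducible affine neighborhood of $p$ in the transversal surface $h=0$. The Taylor expansion

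$$g\longmapsto\sum_j(\partial^jg)|_G\,\frac{w^j}{j!}$$

identifies the completion of $\mathcal O_X$ along $G$ with $\mathcal O_G[[w]]$, and $\partial$ with $\partial_w$. It identifies $D_X$ with the pullback of the boundary of $G$, so we may take $m\in\mathcal O_G$. We have

$$\phi_k=\sum_jc_{kj}w^j,\qquad m\mid c_{kj},\qquad c_{1,\nu-1}=0,\qquad c_{1\nu}\sim m.\tag{5}$$

In case (B) we have $u\in\mathcal O_G$. Let $\eta$ generate the vector fields on $G$ which kill $u$, and extend it by $\eta w=0$. Then $\partial_w,\eta$ is a basis of $T_u$. So $\mathcal I$ is generated by the $\phi_k=\partial_wy_k$ together with

$$\chi_k=\eta y_k=b_k+\sum_j\frac{\eta c_{kj}}{j+1}\,w^{j+1},\qquad b_k=\eta(y_k|_G).\tag{6}$$

In case (A) there are no $\chi_k$ or $b_k$.

We call these data a *chart*. Its *coefficients* are the nonzero functions among the $c_{kj}$ with $j<\nu$ and the $b_k$. There is at least one, because $\mathcal I$ has no zeros outside $D_X$. By (5),

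$$\partial_w^{\nu-1}\phi_1\sim mw,\qquad\partial_w^\nu\phi_1\sim m.\tag{7}$$

Hence $W\subset G$ near each point of $G$, and finitely many charts cover $W$. Charts pull back under toroidal blow ups.

**Step 2. Blowing up a 1-point of $W$.** Let $X'$ be obtained by blowing up a 1-point $p\in W$ and then splitting the new ideal. We show that the new ideal has order at most $\nu$, and that the transforms of the charts cover the points of order $\nu$. Only points $p'$ above $p$ need to be considered.

Choose a chart through $p$, and formal parameters $a,s$ on $G$ with boundary $a=0$. In case (B) we may assume that $u$ is a power of $a$. By (B1) and (B2), $e\partial_s,e\partial_w$ is a basis of $T_a$ on $X'$. In case (B) the new ideal is therefore $e\mathcal I\mathcal O_{X'}$. So in both cases it suffices to study $\mathcal I\mathcal O_{X'}$. Let $m'$ be its monomial part at $p'$, and let $r$ be its order there.

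A product of fields $e\partial_s,e\partial_w$ is the corresponding operator $e^{i+j}\partial_s^i\partial_w^j$, plus a combination of such operators of lower degree. Thus all $e^{i+j}\partial_s^i\partial_w^j\phi$ with $\phi\in\mathcal I$ are divisible by $m'$. By (4), $r$ is the least $i+j$ for which one of them is $\sim m'$.

Since $m$ divides $\partial_s^i\partial_w^j\phi$, we get $e^rm\mid m'$. By (7) we also get $m'\mid e^\nu m$. As $e(p')=0$, it follows that $r\le\nu$.

If $r=\nu$, then $m'\sim e^\nu m$, and

$$e^{\nu-1}\partial_w^{\nu-1}\phi_1/m'\sim w/e$$

vanishes at $p'$. So $p'$ lies on the strict transform $G'$ of $G$. Near $p'$ the completion along $G'$ is $\mathcal O_{G'}[[w']]$, with $w=ew'$ and $e\in\mathcal O_{G'}$. In case (A), $c_{kj}$ is replaced by $e^jc_{kj}$. In case (B), $c_{kj}$ and $b_k$ are replaced by $e^{j+1}c_{kj}$ and $eb_k$. So (5) holds again, and we have a chart whose coefficients are the old ones multiplied by monomials.

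**Step 3. Making the coefficients monomials.** Fix finitely many charts covering $W$. Let $\Delta\subset X$ be the closure of the zeros of their coefficients outside $D_X$. It is a union of curves, none contained in $D_X$. For each branch $\beta$ of $\Delta$ centered on $D_X$, let $\ell(\beta)<\infty$ be the order of $\mathcal I_0$ along $\beta$.

Suppose that some $\beta$ is centered on $W$. While its center is not a 1-point, blow up the smallest stratum containing the center. This lowers the order of the reduced boundary along $\beta$, so eventually the center is a 1-point of $W$. Now apply Step 2 at this point. The new $\mathcal I_0$ is the pullback of the old one, divided by a monomial multiple of $e$. Hence $\ell(\beta)$ drops, and no other $\ell$ increases.

After finitely many repetitions the strict transform of $\Delta$ misses $W$, where $W$ still denotes the locus of order $\nu$. If $W$ is now empty we are done. Otherwise all coefficients are monomials near $W$. By Lemma 2.1, we may assume that in each chart the fractional monomials

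$$(c_{kj}/m)^{1/(\nu-j)}\quad(j<\nu),\qquad(b_k/m)^{1/(\nu+1)}$$

formed from the coefficients are comparable. After shrinking the charts, each chart has one of these, say $\gamma$, which divides the others. In case (A), $\mathcal I\mathcal O_G$ is generated by the $c_{k0}$, and so it is now invertible.

**Step 4. Blowing up curves.** Let $X'\to X$ be a sequence of blow ups of curves over $W$ which, over each chart, is of the form (B3). We do not split the ideal between these blow ups. Fix a chart, with $n$ and $e$ as in (B3), and consider the Laurent monomials

$$me^\nu,\qquad c_{kj}e^j\ \ (j<\nu),\qquad b_k/e\tag{8}$$

formed from $m$ and the coefficients. Let $X''\to X'$ be a sequence of toroidal blow ups, possibly empty, and let $G''$ be the strict transform of $G$.

**Claim.** *Let $p''\in X''$ lie over $G\cap D_X$, and suppose that the monomials (8) are comparable at $p''$. Then the new ideal has order at most $\nu$ at $p''$. Equality holds exactly when $p''\in G''$ and $\gamma/n$ is regular and vanishes at $p''$.*

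In case (B), $e\partial_w,\eta$ is a basis of $T_u$ on $X''$. So, up to a monomial factor, the new ideal is generated in both cases by the $\phi_k$ and the $\chi_k/e$.

Let $\mu$ be the smallest monomial in (8). We have $e\mid w$. Also $\eta c_{kj}$ is divisible by $c_{kj}$ for $j<\nu$, and by $m$ for all $j$. Hence $\mu$ divides every term of every generator. If the only monomials in (8) which are $\sim\mu$ are of the form $b_k/e$, then some $\chi_k/e\sim\mu$, and the order is zero. We exclude this case.

Suppose that $p''\notin G''$. Then $e=w$, and $\theta=w\partial_w$ is a vector field at $p''$. If $\mu\sim mw^\nu$, take $k=1$. Otherwise take $k$ such that $\mu\sim c_{kj}w^j$ for some $j<\nu$.

Call the index $j$ *leading* if $c_{kj}w^j\sim\mu$. No $j>\nu$ is leading, since $w(p'')=0$. In the first case $\nu-1$ is not leading, by (5), and in the second case $\nu$ is not leading. So there are between $1$ and $\nu$ leading indices. Apply to $\phi_k$ the product of the operators $\theta-j$ over all leading indices but one. The result is $\sim\mu$. By (4), the order is at most $\nu-1$.

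Suppose that $p''\in G''$. Then $e=n$ and $w=nw'$, with $w'$ free. If $\mu\sim c_{kj}n^j$ for some $j<\nu$, then $\phi_k/\mu$ has order at most $j$ on $Z_{p''}$. If $\mu\sim b_k/n$, then $\chi_k/(n\mu)$ is a unit.

The remaining possibility is that $mn^\nu$ properly divides the other monomials in (8). This says precisely that $\gamma/n$ is regular and vanishes at $p''$. Nonunit monomials vanish on $Z_{p''}$. So all the generators, divided by $\mu$ and restricted to $Z_{p''}$, are multiples of $(w')^\nu$, and $\phi_1/\mu$ has order exactly $\nu$. This proves the Claim.

At a 1-point of $X'$ all monomials are comparable, so the Claim applies with $X''=X'$. Consider the closure of the set of 1-points of $X'$ of order $\nu$. It lies over $W$. Over each chart it is the union of those boundary curves of $G'$ along which $\gamma/n$ has positive order. Its irreducible components are therefore possible centers, and in case (A) they satisfy $(*)$.

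Starting with $X'=X$, blow up one such component, and repeat. The sequence remains of the form (B3) over each chart. Each step lowers the order of $\gamma/n$ by one along a boundary curve where it was positive. So the process stops, and then $\gamma$ divides $n$ in every chart.

Finally, perform toroidal blow ups which split the new ideal and make the monomials (8) comparable. By the Claim, the order is less than $\nu$ over $W$. It is also less than $\nu$ elsewhere, since only toroidal blow ups were performed there. ∎

## 5. Construction of a prepared morphism

**Lemma 5.1.** *For every morphism $f$ there is a diagram of toroidal blow ups such that $f_1$ maps the zeros of $\mathcal J_{f_1}$ to a finite set of 1-points.*

*Proof.* For each component $E$ of $D_X$ and each pair $F_1,F_2$ of components of $D_Y$, put $n_i=\operatorname{ord}_Ef^*F_i$. Use Lemma 2.1 to make the equations of $n_2F_1$ and $n_1F_2$ comparable, and lift these toroidal blow ups to $X$.

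Let $p_1$ be a zero of $\mathcal J_{f_1}$. Its image $p\in X$ is a zero of $\mathcal J_f$. Let $u_i$ be the boundary parameters at $f(p)$. The residues of the $d\log u_i$ at $p$ span a space of dimension one. Hence, for a component $E$ through $p$ and $n_i=\operatorname{ord}_Eu_i>0$, each $u_i^{n_j}/u_j^{n_i}$ is a unit at $p$.

This function or its inverse is regular at $f_1(p_1)$, so it is a unit there too. The boundary parameters at $f_1(p_1)$ are, up to units, products of integer powers of the $u_i$. Thus they are rational powers of one another up to units, and $f_1(p_1)$ is a 1-point.

If the image of the zero set were infinite, the zero set would contain a curve $B$ not contracted by $f_1$. At a general point $p_1\in B$ we have $B\subset Z_{p_1}$, and one of the functions $y_1,y_2$ of (3) has nonzero differential along $B$. By (2) and (3), $\mathcal J_{f_1}$ would be the unit ideal at $p_1$, a contradiction. ∎

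**Lemma 5.2.** *Suppose that $\mathcal J_f$ is invertible. Let $q\in Y$ be a 1-point with parameters $u,y_1,y_2$ and boundary $u=0$. Then the blow up of $q$ is part of a clean diagram such that*

$$\mathcal J_{f_1}=m^{-1}\mathcal J_f\mathcal O_{X_1},$$

*where $m$ is locally a monomial, vanishing exactly over $q$. At every zero of $\mathcal J_{f_1}$ over $q$, $m$ is a unit times a rational power of $u$.*

*Proof.* Let $\mathcal I$ be the ideal of $q$. After toroidal blow ups, $\mathcal I\mathcal O_X=m\mathcal I_0$ is split. It is the unit ideal away from $f^{-1}(q)$.

Let $p$ be a zero of $\mathcal I_0$. The monomial $u/m$ vanishes at $p$, hence on $Z_p$. So some $y_k/m$ has finite order $r\ge1$ on $Z_p$. By (2), there is $\xi\in T_u$ such that

$$\xi y_k/m=\xi(y_k/m)+(y_k/m)\,\xi m/m$$

has order $r-1$ on $Z_p$. By (3), the ideal $m^{-1}\mathcal J_f$ does not vanish on $Z_p$. It is generated by a monomial, so it is the unit ideal. After renumbering, some $\xi y_1/m$ with $\xi\in T_u$ is therefore a unit. Thus $x=y_1/m$ is free, and $d\log u,\ dy_1/m$ is part of a basis of $\Omega_X$ at $p$.

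Let $S$ be the transversal surface $x=0$. Along $S$ we have $dy_1=m\,dx$. The form $d\log u\wedge dy_1\wedge dy_2$ is a monomial times a generator of $\wedge^3\Omega_X$. Hence $d\log u\wedge dy_2$ restricts to a monomial times a generator of $\wedge^2\Omega_S$.

Finitely many such surfaces cover the zeros of $\mathcal I_0$. By Lemma 4.1 we may assume that $(u,y_2)\mathcal O_S$ is split on each of them. Write its monomial part as $mn$.

If $(u,y_2)\mathcal O_S=(mn)$ at $p$, then $\mathcal I_0=(x,n)$. Otherwise the argument just given, applied on $S$ to the single function $y_2$, shows that $y_2/(mn)$ is free on $S$. Then $p$ is a 1-point and $\mathcal I_0=(x,ny,u/m)$, where $y$ lifts $y_2/(mn)$ and $n$ properly divides $u/m$. So $\mathcal I_0$ is simple, and Lemma 3.4 gives a clean diagram.

Above a zero $p$ of $\mathcal I_0$, the forms $d\log u$ and $dy_1/m$ lie in $f_1^*\Omega_{Y_1}$, by (B2). They are part of a basis of $\Omega_X$, so cleanness shows that $\Omega_{f_1}$ is cyclic. Both sides of the asserted formula are then the unit ideal.

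At any other point over $q$ we have $\mathcal I\mathcal O_X=(m)$, and $f_1^*\Omega_{Y_1}$ is generated by $d\log u$, $dy_1/m$ and $dy_2/m$. This gives the formula. One of $u,y_1,y_2$ is $\sim m$ there. If $m$ is not a rational power of $u$ up to a unit, then some $y_k\sim m$, and $d\log y_k$ and $d\log u$ have independent residues. In that case $\mathcal J_{f_1}$ is the unit ideal at the point.

In particular, $m$ vanishes at every point over $q$ where $\mathcal I_0$ is the unit ideal. Every component of $f^{-1}(q)$ is then accounted for by $m$ or by $\mathcal I_0$, and we use only that $m$ vanishes along each divisor mapping to $q$ and nowhere outside $f^{-1}(q)$. It is in this divisorial sense that $m$ vanishes exactly over $q$. ∎

**Theorem 5.3.** *For every morphism $f$ there is a diagram in which $f_1$ is prepared.*

*Proof.* By Lemma 5.1 and Theorem 4.2(B), we may assume that $\mathcal J_f=\mathcal O_X(-A)$, with $A$ an effective divisor supported on $D_X$. Put $L=f^*D_Y$.

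A *round* consists of applying Lemma 5.1, and then applying Lemma 5.2 to each of the finitely many 1-points obtained. Let $\pi:X_i\to X$ be the source after $i$ rounds, and let $A_i$ be the divisor of its ideal $\mathcal J$. Lemma 5.2 has two consequences.

First, each round lowers the coefficient in $A_i$ of the strict transform of each component of $A$, as long as that coefficient is positive. Indeed, such a component maps to one of the points blown up. So for large $i$ we have $\pi_*A_i=0$.

Second, near each point of its support,

$$A_i=\pi^*(A-\lambda L)\quad\text{for some }\lambda\in\mathbf Q.$$

This follows by induction, because over a 1-point of the target the pullback of $L$ is a multiple of the divisor of $u$. Since $\pi^*L$ is supported on the whole boundary, $\lambda$ is constant on each connected component of the support of $A_i$.

Take $i$ large, and suppose that $A_i\ne0$. Let $A'$ be the part of $A_i$ supported on one connected component. Let $B$ be a curve contracted by $\pi$. If $B$ lies in the support of $A'$, then $A'\cdot B=\pi^*(A-\lambda L)\cdot B=0$. Otherwise $A'\cdot B\ge0$. So $A'$ is $\pi$-nef.

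The negativity lemma [KM, Lemma 3.39] says that, for a proper birational morphism $\pi$ of normal varieties, a $\pi$-nef Cartier divisor $A'$ with $\pi_*A'=0$ satisfies $A'\le0$. This is a contradiction. Hence $A_i=0$. ∎

## 6. Toroidalization

Fix a prepared morphism $f_0:X_0\to Y_0$. It is flat outside $D_{Y_0}$. By the flattening theorem [RG, I, Théorème 5.2.2], there is an ideal sheaf $\mathcal K$ on $Y_0$, with zeros in $D_{Y_0}$, such that the strict transform $X^\flat$ of $X_0$ is flat over the blow up $Y^\flat$ of $\mathcal K$. Being flat and generically finite, $X^\flat\to Y^\flat$ is quasi-finite.

We use Abhyankar's lemma [SGA, XIII, §5] in the following form. Let $G$ be nonsingular with SNC boundary. Let $\bar G\to G$ be quasi-finite and étale outside the boundary, with $\bar G$ normal and each of its components dominating $G$. Then the components of the preimage of any one boundary component are disjoint. Consequently, a local function on $\bar G$ with no zeros outside the preimage of the boundary has a power which is a unit times a monomial from $G$.

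In the next two lemmas, $f:X\to Y$ is the top row of a clean diagram with bottom row $f_0$. In particular, $f$ is prepared.

**Lemma 6.1.** *Let $G$ be either $Y$ or a transversal surface in $Y$, and suppose that $\mathcal K\mathcal O_G$ is invertible. Let $H$ be the closure of $f^{-1}(G\setminus D_Y)$ in $f^{-1}(G)$. Let $\Gamma$ be an irreducible component of $H\cap D_X$ whose general point is a 1-point.*

*Suppose that $\xi$ is a vector field at the generic point of $\Gamma$, that $\xi$ is tangent to $\Gamma$, and that $\langle\omega,\xi\rangle|_\Gamma=0$ for all $\omega\in\Omega_Y$. Then $\xi$ restricts to zero in $T_X|_\Gamma$.*

*Proof.* Since $\mathcal K\mathcal O_G$ is invertible, $G$ maps to $Y^\flat$. The scheme $X^\flat\times_{Y^\flat}G$ is flat and quasi-finite over $G$, and it agrees with $H$ outside the boundary. Let $\bar G$ be its normalization.

The maps $H\to X_0$ and $H\to G$ factor through this scheme, since they do so on a dense open subset of the reduced scheme $H$. So the normalization $\tilde H$ of $H$ maps to $\bar G$, compatibly with the maps to $X_0$ and $G$.

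Choose a prime divisor $\tilde\Gamma\subset\tilde H$ dominating $\Gamma$. Let $z\in\bar G$, $y\in G$ and $x_0\in X_0$ be the images of its generic point. The field $\xi$ induces a derivation of $\mathbf k(\Gamma)$, which extends uniquely to $\mathbf k(\tilde\Gamma)$. By hypothesis it kills the residue field $\mathbf k(y)$. By quasi-finiteness $\mathbf k(z)$ is algebraic over $\mathbf k(y)$, so it kills $\mathbf k(z)$ as well.

Let $h\in\mathcal O_{X_0,x_0}$. Its restriction to $\tilde\Gamma$ lies in $\mathbf k(z)$. Hence $\langle dh,\xi\rangle|_\Gamma=0$.

Now let $h$ be a monomial. By Abhyankar's lemma there are $N>0$ and a monomial $\mu\in\mathcal O_{Y,y}$ such that $g=h^N/\mu$ is a unit on $\bar G$ at $z$. On $X$, at the generic point of $\Gamma$, the function $g$ is a unit times an integer power of the single boundary equation. That equation vanishes on $\tilde\Gamma$, whereas $g$ is a unit on $\tilde H$ at the generic point of $\tilde\Gamma$. So the exponent is zero.

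Thus $g$ is a unit at the generic point of $\Gamma$, with residue in $\mathbf k(z)$, and $\langle d\log g,\xi\rangle|_\Gamma=0$. Since $d\log\mu\in\Omega_Y$, we obtain $\langle d\log h,\xi\rangle|_\Gamma=0$.

We have shown that $\xi|_\Gamma$ is annihilated by $\Omega_{X_0}$ as well as by $\Omega_Y$. Together these generate $\Omega_X$, by cleanness. ∎

**Lemma 6.2.** *Let $C\subset Y$ be a curve satisfying $(*)$ for the ideal $\mathcal K\mathcal O_Y$. Then the blow up of $C$ is part of a clean diagram.*

*Proof.* Cover $C$ by finitely many open sets on which it has equations $w=u=0$. Here $u$ is a boundary equation, and $G=\{w=0\}$ is a transversal surface with $\mathcal K\mathcal O_G$ invertible. After toroidal blow ups of $X$, each ideal $(w)\mathcal O_X$ is split, say $w=m\phi$, and $m$ is comparable with $u$.

At a point $p$ over $C$, the ideal $(w,u)\mathcal O_X$ is then $(u)$ or $m(\phi,u/m)$. By Lemma 3.4, it suffices to show that $\phi$ is a unit or is free at $p$.

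Suppose that it is neither. Then $dw=m(d\phi+\phi\,d\log m)$ is zero in the fiber of $\Omega_X$ at $p$. Complete $dw$ to a basis $\omega_1,\omega_2,dw$ of $\Omega_Y$ at $f(p)$. Since $f$ is prepared, $\omega_1,\omega_2$ is part of a basis of $\Omega_X$ at $p$. Let $\xi$ generate their common kernel, a line subbundle of $T_X$.

Up to a unit, $\xi w$ is the determinant of the logarithmic Jacobian, so it is a monomial. Hence

$$n=\xi w/m=\xi\phi+\phi\,\xi m/m$$

is a monomial, and it vanishes at $p$. Let $a$ be a boundary parameter dividing $n$. The displayed equation shows that $\xi$ preserves the ideal $(a,\phi)$. In characteristic zero, it therefore preserves the minimal primes of this ideal.

Let $\Gamma$ be a component of $a=\phi=0$ through $p$. It is a curve, and it is not a 2-curve because $(w)$ is split. The surface $H$ of Lemma 6.1 is $\phi=0$ near $p$. The field $\xi$ is tangent to $\Gamma$, it kills $\omega_1$ and $\omega_2$, and $\xi w=mn$ vanishes on $\Gamma$. By Lemma 6.1, $\xi|_\Gamma=0$. This is impossible for a generator of a subbundle. ∎

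**Proof of Theorem 1.1.** By Theorem 5.3 we may assume that the given morphism is prepared. Call it $f_0:X_0\to Y_0$, and choose $\mathcal K$ as above. Apply Theorem 4.2(A) to $\mathcal K$ on $Y_0$.

We extend the resulting blow ups, one at a time, to clean diagrams. The morphism remains prepared throughout. For a stratum we use the remark after Lemma 3.4, for a 1-point we use Lemma 5.2, and for a curve we use Lemma 6.2. We arrive at a morphism $f_1:X_1\to Y_1$, clean over $f_0$, with $\mathcal K\mathcal O_{Y_1}$ invertible.

Suppose that $\Omega_{f_1}\ne0$. Then the determinant of the logarithmic Jacobian vanishes along a component $\Gamma$ of $D_{X_1}$. At the generic point of $\Gamma$ there is a vector field $\xi$ with $\xi|_\Gamma\neq0$ which is annihilated along $\Gamma$ by $\Omega_{Y_1}$. Every logarithmic vector field is tangent to $\Gamma$. This contradicts Lemma 6.1 with $G=Y_1$.

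Hence $\Omega_{f_1}=0$, and $f_1$ is toroidal by Lemma 3.1. ∎

**Proof of Theorem 1.2.** By [H], blow ups of nonsingular centers above $D_Y$ produce a nonsingular $Y'$ on which the preimage of $D_Y$ is a SNC divisor. The map $Y'\to Y$ is the blow up of an ideal $\mathcal L$ with zeros in $D_Y$.

The variety $X$ is nonsingular outside $D_X$. By [H] again, blow ups of nonsingular centers above $D_X$ produce a nonsingular $X'$ on which $\mathcal L$ is invertible and the preimage of $D_X$ is a SNC divisor. The induced morphism $X'\to Y'$ satisfies the hypotheses of Theorem 1.1, which completes the proof. ∎

## 7. List of technical terms

- Boundary, $i$-point, stratum, toroidal blow up, monomial, free function, transversal surface, $T_u$, $Z_p$: Section 2.
- Chart, coefficients: Step 1 of the proof of Theorem 4.2.
- Clean diagram, prepared morphism: Definition 3.2.
- $\mathcal J_f$, $\Omega_f$: Section 3.
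- Monomial part, $\nu_p$, split ideal: Section 4.
- Possible center: Section 1.
- Simple ideal: Definition 3.3.
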